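\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}

\begin{document}
\title[Chordless cycles through prescribed vertices]{Erd\H{o}s-P\'osa property of chordless cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a vertex set $S$ of a graph $G$, an $S$-hole is an induced cycle of length at least $4$ that contains a vertex of $S$. Holes have the Erd\H{o}s-P\'osa property, and so do cycles through prescribed vertices. Kim and Kwon asked whether $S$-holes have it. We prove that they have the half-integral Erd\H{o}s-P\'osa property: every graph contains either $k$ $S$-holes using each vertex at most twice, or at most $f(k)$ vertices hitting every $S$-hole. We show that this is best possible, in that the integral property fails. We also prove that the hitting number is $\mathcal{O}(\tau^*\log^2 (2\tau^*))$, where $\tau^*$ is the fractional packing number. This gives an approximation algorithm of factor $\mathcal{O}(\log^2 {\sf opt})$ for the subset version of \textsc{Chordal Vertex Deletion}. For holes meeting two prescribed sets, the subject of a second question of Kim and Kwon, we show that no bound on the congestion restores the duality.
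\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We consider finite simple graphs, and write $\mathbb{N}$ for the set of positive integers. For $\alpha\in\mathbb{N}$, a \emph{$1/\alpha$-integral packing} is a list of subgraphs, repetitions allowed, such that every vertex lies in at most $\alpha$ of them. A family of subgraphs has the \emph{$1/\alpha$-integral Erd\H{o}s-P\'osa property} if there is a function $f$ such that, for every $k\in\mathbb{N}$, every graph has either
\begin{itemize}
\item a $1/\alpha$-integral packing of $k$ members of the family, or
\item a set of at most $f(k)$ vertices meeting all members of the family.
\end{itemize}
Forbidding repetitions gives the same notion, since one can replace $k$ by $\alpha k$. For $\alpha=1$ we speak of the \emph{Erd\H{o}s-P\'osa property}, and for $\alpha=2$ of the \emph{half-integral} one.

Erd\H{o}s and P\'osa~\cite{EP} proved that cycles have the property. Kakimura, Kawarabayashi, and Marx~\cite{KKM} and Pontecorvi and Wollan~\cite{PW} extended this to \emph{$S$-cycles}, the cycles meeting a prescribed vertex set $S$. The property also holds for long $S$-cycles~\cite{BJS} and for cycles meeting each of two prescribed sets~\cite{HJW}. Odd cycles do not have it, but Reed~\cite{Reed} proved that they have the half-integral property.

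Less is known for induced subgraphs. A \emph{hole}, or \emph{chordless cycle}, is an induced cycle of length at least $4$. Kim and Kwon~\cite{KK} proved that holes have the Erd\H{o}s-P\'osa property with $f(k)=\mathcal{O}(k^2\log k)$. They also proved that, for each $\ell\ge5$, holes of length at least $\ell$ do not have the $1/\alpha$-integral property for any $\alpha$. Huynh and Kwon~\cite{HK} recovered the property for holes of length at least $6$ in graphs with no induced $C_4$, and Kwon and Raymond~\cite{KR} studied induced subdivisions of other graphs. A related line of work packs pairwise non-adjacent objects and hits them with neighborhoods; see~\cite{AGHK} for cycles, \cite{CMPRR} for long holes, and~\cite{AK} for long $S$-cycles. Those theorems do not bound the number of vertices in a hitting set.

An \emph{$S$-hole} is a hole containing a vertex of $S$. These generalize both holes and, after subdividing every edge, $S$-cycles. Kim and Kwon~\cite{KK} asked whether $S$-holes have the Erd\H{o}s-P\'osa property, and asked the same for holes meeting two prescribed sets. To our knowledge both questions have remained open. We answer both, and in each case we determine all $\alpha$ for which the $1/\alpha$-integral property holds. Our main result is the following.

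\begin{THM}\label{thm:main}
There is a function $f$ such that for every graph $G$, every $S\subseteq V(G)$, and every $k\in\mathbb{N}$, the graph $G$ has either a half-integral packing of $k$ $S$-holes or a set of at most $f(k)$ vertices hitting every $S$-hole.
\end{THM}

Although holes and $S$-cycles can each be packed integrally, half-integrality is necessary here.

\begin{THM}\label{thm:notintegral}
For every $n\ge 2$, there are a graph $G$ and a set $S\subseteq V(G)$ such that every two $S$-holes intersect and every set hitting all $S$-holes has at least $n/2$ vertices.
\end{THM}

With two prescribed sets the duality is lost altogether.

\begin{THM}\label{thm:twosets}
Holes meeting each of two prescribed vertex sets do not have the $1/\alpha$-integral Erd\H{o}s-P\'osa property for any $\alpha\in\mathbb{N}$.
\end{THM}

The function in Theorem~\ref{thm:main} comes from Ramsey's theorem and is very large. For fractional packings we obtain a nearly optimal bound. Let $\tau^*$ be the minimum total weight of a function $x:V(G)\to\mathbb{R}_{\ge0}$ giving weight at least $1$ to every $S$-hole. By linear programming duality, this is the maximum value of a fractional packing of $S$-holes. Let \textsc{Subset Chordal Vertex Deletion} be the problem of finding a smallest set hitting all $S$-holes.

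\begin{THM}\label{thm:frac}
There is a polynomial-time algorithm which, given $G$ and $S$ such that $G$ has an $S$-hole, finds $\mathcal{O}(\tau^*\log^2(2\tau^*))$ vertices hitting every $S$-hole. In particular, \textsc{Subset Chordal Vertex Deletion} has an approximation algorithm of factor $\mathcal{O}(\log^2(2\,{\sf opt}))$.
\end{THM}

One logarithmic factor is needed already for cycles, as cubic graphs of logarithmic girth show. For $S=V(G)$, an approximation algorithm of factor $\mathcal{O}(\log^2 n)$ was given by Agrawal \emph{et al.}~\cite{ALMSZ}.

The proof in~\cite{KK} reduces to the case where deleting a shortest hole leaves a chordal graph. In our setting a graph without $S$-holes may contain any graph as an induced subgraph, so we take a different route. Our proof of Theorem~\ref{thm:main} uses only the theorems of Menger and Ramsey as external results.

Section~\ref{sec:prelim} contains notation and two elementary lemmas. In Section~\ref{sec:overview} we derive Theorem~\ref{thm:main} from two propositions, which are proved in Sections~\ref{sec:fans} and~\ref{sec:reroute}. Section~\ref{sec:lower} gives the constructions for Theorems~\ref{thm:notintegral} and~\ref{thm:twosets}. Section~\ref{sec:approx} proves Theorem~\ref{thm:frac}.

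\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph and $X\subseteq V(G)$. We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for $G[V(G)\setminus X]$. The set $X$ is \emph{connected} if $G[X]$ is connected. The set of vertices outside $X$ with a neighbor in $X$ is $N_G(X)$, and $N_G[X]=X\cup N_G(X)$. We omit the subscript when the graph is clear. A path may consist of one vertex, and \emph{disjoint} means vertex-disjoint. Logarithms are binary.

The set $S$ is fixed throughout, and an induced subgraph inherits its part of $S$. We write $\tau(G)$ for the minimum size of a set hitting all $S$-holes of $G$.

We use the following standard facts; see~\cite{Diestel}.
\begin{itemize}
\item (Menger) For $A,B\subseteq V(G)$ and $r\in\mathbb{N}$, there are either $r$ disjoint paths from $A$ to $B$, or fewer than $r$ vertices meeting all such paths.
\item (Ramsey) For all $r,n\in\mathbb{N}$ there is $N$ such that every coloring of the edges of $K_{N,N}$ with $r$ colors contains a monochromatic $K_{n,n}$.
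\end{itemize}
We also use that $\abs{N(X\cap X')}+\abs{N(X\cup X')}\le\abs{N(X)}+\abs{N(X')}$ for all vertex sets $X,X'$. This holds because $X\mapsto\abs{N[X]}$ is submodular.

\begin{LEM}\label{lem:hole}
Let $s\in S$, and let $W$ be a connected set such that $W\cap N[s]$ consists of two non-adjacent vertices $a$ and $b$. Then $G[W\cup\{s\}]$ has an $S$-hole containing $s$.
\end{LEM}
\begin{proof}
Since $a$ and $b$ are non-adjacent, neither is $s$. A shortest path from $a$ to $b$ in $G[W]$ forms a hole together with $s$.
\end{proof}

\begin{LEM}\label{lem:clique}
If $\Omega\subseteq V(G)$ and $N(\Omega)$ is a clique, then every hole meeting $\Omega$ is contained in $N[\Omega]$. Moreover, every hole has at most two vertices in $N(\Omega)$.
\end{LEM}
\begin{proof}
Suppose a hole contains $u\in\Omega$ and $v\notin N[\Omega]$. Each of its two paths from $u$ to $v$ has an internal vertex in $N(\Omega)$, and these two vertices are non-adjacent, a contradiction. The second statement holds because a hole has no triangle.
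\end{proof}

\section{Terminology and a proof overview}\label{sec:overview}

The proof has two parts. We first find many structures, called fans, each of which contains many alternative $S$-holes with a common core. The cores of different fans are disjoint, but the alternatives of different fans may cross arbitrarily. We then choose one alternative from each of $k$ fans and reroute them so that no vertex is used more than twice.

\subsection{Fans}
An \emph{$N$-fan} is a triple $(s,K,\mathcal{A})$. Here $K\subseteq V(G)$ is the \emph{core}, $s\in K\cap S$ is the \emph{hub}, and $\mathcal{A}$ is a set of $N$ disjoint induced paths of $G-K$, the \emph{blades}. We require that every blade $A$ extends to a path $\Pi_A$ such that
\begin{enumerate}[(F1)]
\item the ends of $\Pi_A$ are non-adjacent neighbors of $s$, and no internal vertex of $\Pi_A$ is in $N[s]$;
\item $\Pi_A$ consists of paths $Q_A$, $A$, $Q'_A$ in this order, where $Q_A$ and $Q'_A$ are possibly empty paths in $G[K\setminus\{s\}]$.
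\end{enumerate}
A fan in an induced subgraph of $G$ is also a fan in $G$.

For an integer $t\ge 0$, we say that $G$ is \emph{$t$-tight} if $\tau(G-V(H))\le t$ for every $S$-hole $H$ of $G$. Induced subgraphs of a $t$-tight graph are $t$-tight.

\begin{PROP}\label{prop:fans}
For all integers $t\ge0$ and $m,N\ge1$, there is an integer $g(t,m,N)$ such that every $t$-tight graph $G$ with $\tau(G)>g(t,m,N)$ has $m$ $N$-fans with pairwise disjoint cores.
\end{PROP}

\subsection{Substitutes}
Rerouting a path through the neighborhood of its hub may destroy the hole. To prevent this, we color each vertex by its adjacency to the hubs and reroute only within color classes.

Let the vertices of $G$ be colored, not necessarily properly. A \emph{substitute} for a path $P$ is a connected vertex set $P^*$ that contains the ends of $P$, and in which every vertex outside $P$ has a color that occurs at least twice on $P$. A \emph{tuple} is a non-empty sequence of disjoint monochromatic paths. A \emph{bundle} of \emph{size} $N$ and \emph{width} $p$ is a set of $N$ pairwise disjoint tuples, each with at most $p$ paths.

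\begin{PROP}\label{prop:reroute}
For all $k,p,h\in\mathbb{N}$ there is $N_0\in\mathbb{N}$ with the following property. Let $\mathcal{B}_1,\ldots,\mathcal{B}_k$ be bundles of size $N_0$ and width $p$ in a vertex-colored graph. Then there are tuples $T_i\in\mathcal{B}_i$, for $1\le i\le k$, such that for every set $\mathcal{Q}$ of at most $h$ disjoint paths, the paths of $T_1,\ldots,T_k$ and of $\mathcal{Q}$ have substitutes with no vertex in more than two of them.
\end{PROP}

Different bundles may intersect each other and the paths of $\mathcal{Q}$. The paths of $\mathcal{Q}$ need not be monochromatic, and they are chosen after the tuples.

\subsection{Derivation of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, starting with $f(1)=0$. Let $k\ge2$ and $t=f(k-1)$. If $\tau(G-V(H))>t$ for some $S$-hole $H$, then $H$ extends a half-integral packing of $k-1$ $S$-holes in $G-V(H)$. So we may assume that $G$ is $t$-tight.

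Let $N_0$ be given by Proposition~\ref{prop:reroute} for $k$, $p=2k+1$, and $h=3k$. We may assume $N_0\ge k$. Set
\[m=2k^2,\qquad N=2^mN_0+m,\qquad f(k)=g(t,m,N).\]
Suppose $\tau(G)>f(k)$. Then $G$ has $N$-fans $(s_i,K_i,\mathcal{A}_i)$, for $1\le i\le m$, with disjoint cores. We discard the blades that contain a hub, which removes at most $m$ blades from each fan.

We say that $s_j$ \emph{splits} a blade $A$ if some vertex of $A$ is non-adjacent to $s_j$ and lies between two neighbors of $s_j$ on $A$. Since $A$ is induced, $G[V(A)\cup\{s_j\}]$ then has an $S$-hole. By the pigeonhole principle, we can keep exactly $N_0$ blades in each $\mathcal{A}_i$ so that the set
\[J_i=\{j\ne i: s_j\text{ splits }A\}\]
is the same for all $A\in\mathcal{A}_i$. If $\abs{J_i}\ge k$ for some $i$, then we match $k$ of these hubs with $k$ different blades of $\mathcal{A}_i$, and obtain $k$ disjoint $S$-holes. Hence we may assume $\abs{J_i}\le k-1$ for all $i$. The graph on $\{1,\ldots,m\}$ joining each $i$ to the members of $J_i$ is then $(2k-2)$-degenerate, so it has an independent set of size $k$. After renumbering, $s_j$ splits no blade of $\mathcal{A}_i$ for distinct $i,j\le k$.

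Give each of $s_1,\ldots,s_k$ a color of its own. Color every other vertex by the set of its neighbors among $s_1,\ldots,s_k$. Let $i,j\le k$ and $A\in\mathcal{A}_i$. At most two edges of $A$ have exactly one end adjacent to $s_j$. For $j\neq i$ this holds because $s_j$ does not split $A$, and for $j=i$ it follows from (F1). Thus deleting the bichromatic edges of $A$ leaves at most $2k+1$ monochromatic paths, which we call the \emph{pieces} of $A$. In this way $\mathcal{A}_i$ becomes a bundle of size $N_0$ and width $p$.

Let $A_1,\ldots,A_k$ be the blades chosen by Proposition~\ref{prop:reroute}. Let $\mathcal{Q}$ consist of the one-vertex paths $s_i$ and the non-empty paths among $Q_{A_i}$ and $Q'_{A_i}$, for $i\le k$. These paths are disjoint because the cores are disjoint. Take substitutes as in the proposition. Let $W_i$ be the union of the substitutes for $Q_{A_i}$, $Q'_{A_i}$, and the pieces of $A_i$.

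Substitutes retain the ends of their paths, so $W_i$ is connected and contains the ends $a,b$ of $\Pi_{A_i}$. Each of $Q_{A_i}$, $Q'_{A_i}$, and the pieces of $A_i$ contains at most one of $a$ and $b$. For the pieces, this is because the internal vertices of $\Pi_{A_i}$ have colors different from those of $a$ and $b$. Therefore a color occurring twice on one of these paths is the color of a vertex outside $N[s_i]$, and no vertex of that color lies in $N[s_i]$. It follows that $W_i\cap N[s_i]=\{a,b\}$.

By Lemma~\ref{lem:hole}, $G[W_i\cup\{s_i\}]$ has an $S$-hole $H_i$. Every vertex lies in at most two substitutes, so $H_1,\ldots,H_k$ is a half-integral packing.
\end{proof}

\section{Finding fans}\label{sec:fans}

For $K\subseteq V(G)$, let $\rho(K)$ be the minimum size of a vertex set hitting every $S$-hole of $G$ that meets $K$. The function $\rho$ is monotone and subadditive, and $\rho(K)\le\abs{K}$. For a subgraph $P$ we write $\rho(P)$ for $\rho(V(P))$.

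Deleting $K$ decreases $\tau$ by at most $\rho(K)$, however large $K$ is. We therefore look for a fan whose core has bounded $\rho$. The first lemma says that, in a tight graph, a small set together with a clique cannot separate two sets on which $\rho$ is large.

\begin{LEM}\label{lem:sides}
Let $G$ be $t$-tight, let $X\subseteq V(G)$, and let $\Omega,\Omega'\subseteq V(G)\setminus X$. Suppose that $N_{G-X}(\Omega)$ is a clique and that $\Omega'$ is disjoint from $N_{G-X}[\Omega]$. Then $\min\{\rho(\Omega),\rho(\Omega')\}\le\abs{X}+t+2$.
\end{LEM}
\begin{proof}
If no $S$-hole of $G-X$ meets $\Omega$, then $\rho(\Omega)\le\abs{X}$. Otherwise let $H$ be such a hole, and let $T$ be a set of at most $t$ vertices hitting all $S$-holes of $G-V(H)$. By Lemma~\ref{lem:clique}, $H$ lies in $N_{G-X}[\Omega]$, and every hole of $G-X$ meeting $\Omega'$ avoids $\Omega$. Such a hole can therefore meet $H$ only in the set $U=V(H)\cap N_{G-X}(\Omega)$, which has at most two vertices. Hence $X\cup T\cup U$ hits every $S$-hole that meets $\Omega'$.
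\end{proof}

\begin{LEM}\label{lem:onefan}
For all integers $t\ge0$ and $N\ge1$ there is an integer $c$ such that every $t$-tight graph $G$ with $\tau(G)>c$ has an $N$-fan whose core $K$ satisfies $\rho(K)\le c$.
\end{LEM}
\begin{proof}
Set $M=2N^3$, $q=MN+t+3$, and $c=2q+t+3$. Since $G$ is $t$-tight, every $S$-hole $H$ satisfies
\begin{equation}\label{eq:rho}
\rho(H)\ge\tau(G)-t>2q+3.
\end{equation}

Fix a vertex $s\in S$ that lies on a hole. For a hole $H$ containing $s$, the \emph{interior} of $H$ is the path $H-N[s]$. For $X\subseteq V(G)\setminus N[s]$, an \emph{$X$-region} is the vertex set $\Omega$ of a component of $G-N[s]-X$. Note that $N_{G-X}(\Omega)\subseteq N(s)$. We call $\Omega$ \emph{active} if $N_{G-X}(\Omega)$ is not a clique. In that case, by Lemma~\ref{lem:hole}, some hole through $s$ has its interior in $\Omega$.

For $j=0,1,\ldots,M$, we shall either find the required fan or construct
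\begin{itemize}
\item a set $X_j$ of at most $jN$ vertices and an active $X_j$-region $\Omega_j$, and
\item holes $H_1,\ldots,H_j$ through $s$ whose interiors are disjoint from each other and from $\Omega_j$.
\end{itemize}
For $j=0$, take $X_0=\emptyset$ and the region containing the interior of a hole through $s$.

Suppose that $j<M$ and that $X_j$ and $\Omega_j$ are given. Take a hole through $s$ whose interior $P$ lies in $\Omega_j$, and let $a,b$ be the neighbors of $s$ on it. By~\eqref{eq:rho}, $\rho(P)>2q$. Let $P^a$ be the shortest subpath of $P$ that starts at the neighbor of $a$ and satisfies $\rho(P^a)\ge q$. Define $P^b$ in the same way from the other end. Adding one vertex increases $\rho$ by at most one, so $\rho(P^a)=\rho(P^b)=q$. Hence $P^a$ and $P^b$ do not cover $P$. As $P$ is induced, they are disjoint and have no edges between them.

Apply Menger's theorem in $G[\Omega_j]-V(P^a\cup P^b)$ to the set of neighbors of $P^a$ and the set of neighbors of $P^b$.

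\medskip
\noindent\textbf{Case 1.} There are $N$ disjoint paths between these two sets.

We may take the paths to be induced. They are the blades of an $N$-fan with hub $s$ and core $K=\{s,a,b\}\cup V(P^a\cup P^b)$. Indeed, each of them extends along $P^a$ to $a$ and along $P^b$ to $b$, and the internal vertices of the resulting path lie in $\Omega_j$. Since $\rho(K)\le2q+3\le c$, we are done.

\medskip
\noindent\textbf{Case 2.} A set $Y$ of fewer than $N$ vertices separates these two sets.

Set $X_{j+1}=X_j\cup Y$. Then $P^a$ and $P^b$ lie in distinct $X_{j+1}$-regions $\Omega',\Omega''\subseteq\Omega_j$. Both $\rho(\Omega')$ and $\rho(\Omega'')$ are at least $q>\abs{X_{j+1}}+t+2$. By Lemma~\ref{lem:sides}, both regions are active. We choose $H_{j+1}$ with its interior in $\Omega''$, and set $\Omega_{j+1}=\Omega'$.

\medskip
We may thus assume that $H_1,\ldots,H_M$ have been constructed. Let $e_i$ be the pair of neighbors of $s$ on $H_i$. We claim that there are a set $L$ with $\abs{L}\le 2$ and $N$ indices $i$ such that each of the corresponding pairs $e_i$ contains $L$, and the sets $e_i\setminus L$ are pairwise disjoint. If some vertex lies in at least $N^2$ of the pairs, then either $N$ of these pairs coincide, or $N$ of them have distinct second elements. Otherwise each pair meets fewer than $2N^2$ pairs, and a greedy choice gives $N$ disjoint ones. This proves the claim.

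Let $K=L\cup\{s\}$. The $N$ corresponding graphs $H_i-K$ are disjoint induced paths. They form an $N$-fan with hub $s$ and core $K$, and $\rho(K)\le3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fans}]
Let $g(t,m,N)=mc$, with $c$ as in Lemma~\ref{lem:onefan}. Apply that lemma to obtain a fan with core $K$. Then $G-K$ is $t$-tight and $\tau(G-K)\ge\tau(G)-\rho(K)>(m-1)c$. The result follows by induction on $m$.
\end{proof}

\section{Rerouting within color classes}\label{sec:reroute}

This section proves Proposition~\ref{prop:reroute}. Two crossing families of disjoint paths provide a half-integral crossbar, as in the grid-like minors of Reed and Wood~\cite{RW}. The free sets below are the independent sets of the matroid of a tangle, in the sense of Robertson and Seymour~\cite{RS10}. We prove the facts about them that we need.

Set $\theta=2kp+2h$ and $n=10kp\theta^3$.

\subsection{Clusters}
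By the pigeonhole principle, we may assume that all tuples of a bundle have the same number of paths. A \emph{class} is the set of the $j$-th paths of all tuples of one bundle, for some $j$. There are at most $kp$ classes.

For each pair of bundles, color a pair of their tuples by the set of pairs $(j,j')$ such that the $j$-th path of the first tuple meets the $j'$-th path of the second. Apply Ramsey's theorem to each pair of bundles in turn. If $N_0$ is large enough, we can keep exactly $n$ tuples in each bundle so that, for any two classes, either
\begin{itemize}
\item every path of one meets every path of the other, and we say that they \emph{cross}, or
\item no path of one meets a path of the other.
\end{itemize}
Two classes of the same bundle are of the second kind.

Consider the graph whose vertices are the classes and whose edges are the crossing pairs. A class is \emph{isolated} if it is an isolated vertex of this graph. For each component with at least two classes, the union $\Gamma$ of all paths in its classes is a \emph{cluster}, and we call these paths the \emph{strands} of $\Gamma$. Clusters are monochromatic and pairwise disjoint. A path of an isolated class is disjoint from all other paths of all classes.

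Fix a cluster $\Gamma$. Neighborhoods in this section are taken in $\Gamma$. Choose two crossing classes of $\Gamma$, whose paths we call the \emph{rows} $R_1,\ldots,R_n$ and the \emph{columns} $C_1,\ldots,C_n$. For each $i$, choose a vertex $z_i\in V(R_i)\cap V(C_i)$.

Let $Y\subseteq V(\Gamma)$ with $\abs{Y}<n$. Every class of $\Gamma$ has a strand avoiding $Y$, so all strands avoiding $Y$ lie in one component of $\Gamma-Y$. We denote the vertex set of this component by $\beta(Y)$. Every strand of $\Gamma$ meets $\beta(Y)$, since it meets a strand that avoids $Y$. Also, every strand has at least $n$ vertices, so its ends are distinct.

A set $I\subseteq V(\Gamma)$ with $\abs{I}\le\theta+1$ is \emph{free} if $I\cap\beta(Y)\neq\emptyset$ for every $Y\subseteq V(\Gamma)$ with $\abs{Y}<\abs{I}$. In particular, the empty set is free.

\begin{CLAIM}\label{cl:link}
Let $I$ be free, and let $J\subseteq\{1,\ldots,n\}$ with $\abs{J}\ge\abs{I}$. Then $\Gamma$ has $\abs{I}$ disjoint paths from $I$ to $\{z_i:i\in J\}$ that together meet at most $\abs{I}$ of the rows $R_i$ with $i\in J$.
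\end{CLAIM}
\begin{proofofclaim}
If $\abs{Y}<\abs{I}$, then some column $C_i$ with $i\in J$ avoids $Y$. Thus $\beta(Y)$ contains both $z_i$ and a vertex of $I$. By Menger's theorem, there are $\abs{I}$ disjoint paths from $I$ to $\{z_i:i\in J\}$. Choose them with as few edges outside the rows as possible.

Suppose they meet a row $R_i$ with $i\in J$, and none of them ends at $z_i$. Among their vertices on $R_i$, let $v$ be one closest to $z_i$ along $R_i$. Replace the part after $v$ of the path containing $v$ by the subpath of $R_i$ from $v$ to $z_i$. The paths remain disjoint. The removed part joins two different rows, so it has an edge outside the rows. This contradicts the choice of the paths.
\end{proofofclaim}

\begin{CLAIM}\label{cl:closure}
For every free set $I$ with $\abs{I}\le\theta$, there is a set $Y_I$ of size $\abs{I}$ such that $I\cap\beta(Y_I)=\emptyset$ and $I\cup\{z\}$ is free for every $z\in\beta(Y_I)$.
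\end{CLAIM}
\begin{proofofclaim}
Among the sets $Y$ with $\abs{Y}=\abs{I}$ and $I\cap\beta(Y)=\emptyset$, of which $I$ is one, choose $Y_I$ so that $D=\beta(Y_I)$ is smallest. Suppose $z\in D$ and $I\cup\{z\}$ is not free. Then there is $Y'$ with $\abs{Y'}\le\abs{I}$ such that $D'=\beta(Y')$ avoids $I\cup\{z\}$. We have
\[\abs{N(D\cap D')}+\abs{N(D\cup D')}\le\abs{N(D)}+\abs{N(D')}\le2\abs{I}.\]
Let $E$ be $D\cap D'$ or $D\cup D'$. Some row avoids $Y_I\cup Y'$, and this row lies in $E$. Hence $\beta(N(E))\subseteq E$. Since $E$ avoids the free set $I$, we obtain $\abs{N(E)}\ge\abs{I}$. Therefore $\abs{N(D\cap D')}=\abs{I}$. But $\beta(N(D\cap D'))\subseteq D\setminus\{z\}$, contrary to the choice of $Y_I$.
\end{proofofclaim}

\subsection{Choosing the tuples}
For a tuple $T$, let $E_T$ be the set of ends of those paths of $T$ that are strands of $\Gamma$.

\begin{CLAIM}\label{cl:tuples}
Let $I$ be free with $\abs{I}\le\theta-2p$. In every bundle, all but at most $\theta+\theta^2$ tuples $T$ are disjoint from $I$ and have $I\cup E_T$ free.
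\end{CLAIM}
\begin{proofofclaim}
At most $\theta$ tuples meet $I$. Suppose that $\mathcal{T}$ is a set of $\theta^2$ tuples of the bundle, each disjoint from $I$, for which $I\cup E_T$ is not free. For $T\in\mathcal{T}$, choose $Y_T$ such that
\[\abs{Y_T}<\abs{I}+\abs{E_T}\le\theta\qquad\text{and}\qquad\beta(Y_T)\cap(I\cup E_T)=\emptyset.\]
Each strand of $\Gamma$ belonging to $T$ meets $\beta(Y_T)$ and has both ends outside it. So it contains at least two vertices of $Y_T$. Consequently, fewer than $\abs{I}$ vertices of $Y_T$ lie outside $T$. In particular, $I\ne\emptyset$.

As $n\ge\theta^3+\theta$, there are $\abs{I}$ columns that avoid all the sets $Y_T$. By Claim~\ref{cl:link}, there are $\abs{I}$ disjoint paths from $I$ to these columns. Each of these paths starts outside $\beta(Y_T)$ and ends inside it, and so it meets $Y_T$. Hence, for every $T\in\mathcal{T}$, one of the paths meets $Y_T$ only in vertices of $T$. The same path $L$ does so for all $T$ in some set $\mathcal{T}'\subseteq\mathcal{T}$ of size at least $\theta$.

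For $T\in\mathcal{T}'$, let $y_T$ be the first vertex of $L$ in $Y_T$, starting from $I$. It lies on a strand belonging to $T$. Choose $T^*\in\mathcal{T}'$ so that $y_{T^*}$ is last along $L$. The subpath of $L$ up to $y_{T^*}$ avoids $\beta(Y_{T^*})$. Thus, for every $T\in\mathcal{T}'$, the strand of $T$ through $y_T$ is not contained in $\beta(Y_{T^*})$, and therefore it meets $Y_{T^*}$. These strands are disjoint, so $\abs{Y_{T^*}}\ge\theta$, a contradiction.
\end{proofofclaim}

We now choose $T_1,\ldots,T_k$ in order. For every cluster $\Gamma$ we maintain a free set $I_\Gamma$ of \emph{terminals}, which is initially empty. There are at most $kp$ clusters, and $kp(\theta+\theta^2)<n$. So we can choose $T_i\in\mathcal{B}_i$ satisfying the conclusion of Claim~\ref{cl:tuples} in all clusters at once. In each cluster $\Gamma$, we add $E_{T_i}$ to $I_\Gamma$. The two ends of each chosen strand form a \emph{pair}. When all tuples have been chosen, $\abs{I_\Gamma}\le2kp$ for every $\Gamma$.

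\subsection{Shortcutting the paths of $\mathcal{Q}$}
Let $\mathcal{Q}$ be a set of at most $h$ disjoint paths. We process its members one at a time. For $Q\in\mathcal{Q}$, start with the set $U_Q=V(Q)$, ordered along $Q$. For each cluster $\Gamma$ in turn, do the following.
\begin{enumerate}[(1)]
\item If $U_Q$ avoids $\beta(Y_{I_\Gamma})$, go to the next cluster. Otherwise, let $z$ be the first vertex of $U_Q$ in $\beta(Y_{I_\Gamma})$, and add $z$ to $I_\Gamma$.
\item If no vertex of $U_Q$ after $z$ lies in $\beta(Y_{I_\Gamma})$, for the updated set $I_\Gamma$, go to the next cluster. Otherwise, let $z'$ be the last such vertex. Add $z'$ to $I_\Gamma$, declare $\{z,z'\}$ a pair, and remove from $U_Q$ all vertices strictly between $z$ and $z'$.
\end{enumerate}
By Claim~\ref{cl:closure}, each added terminal is new and $I_\Gamma$ remains free. Its size never exceeds $2kp+2h=\theta$. At the end, the following hold.
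\begin{enumerate}[(a)]
\item The set $U_Q$ contains the ends of $Q$. Any two consecutive vertices of $U_Q$ are adjacent on $Q$ or form a pair.
\item For each cluster $\Gamma$ and each $v\in U_Q$, there is a value $I$ taken by $I_\Gamma$ during this subsection such that $v\notin\beta(Y_I)$.
\end{enumerate}
For (b), vertices before $z$ and vertices after $z'$ are covered by the choice of $z$ and $z'$. The vertices $z$ and $z'$ themselves are covered because $I\cap\beta(Y_I)=\emptyset$. The cases in which $z$ or $z'$ does not exist are immediate.

\subsection{Connecting the pairs}
Fix a cluster $\Gamma$. Let $J$ be the set of indices $i$ such that $C_i$ avoids $Y_I$ for every value $I$ taken by $I_\Gamma$ in the previous subsection. There are at most $\theta+1$ such values, so $\abs{J}\ge n-\theta(\theta+1)\ge2\theta$. A column $C_i$ with $i\in J$ lies in all the sets $\beta(Y_I)$. By (b), it is disjoint from every $U_Q$.

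Apply Claim~\ref{cl:link} to the final set $I_\Gamma$ and to $J$. We call the resulting paths \emph{legs}. At least $\theta$ rows are disjoint from all legs, and we assign a different one of them to each pair in $\Gamma$. Suppose the legs starting at the two terminals of a pair end at $z_i$ and $z_j$. The \emph{connector} of the pair is the union of these two legs, the columns $C_i$ and $C_j$, and the assigned row. It is connected, it contains the pair, and all its vertices have the color of $\Gamma$. Different pairs use different legs, columns, and rows.

We define the substitutes as follows.
\begin{itemize}
\item A path of $T_i$ in an isolated class is its own substitute.
\item The substitute for any other path of $T_i$ is the connector of its two ends.
\item The substitute for $Q\in\mathcal{Q}$ is $U_Q$ together with the connectors of those pairs of $Q$ that are consecutive in $U_Q$.
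\end{itemize}
The last set is connected and contains the ends of $Q$ by (a). The color of a connector occurs on the original path at both vertices of its pair. So these sets are indeed substitutes.

It remains to count how often a vertex is used. The legs, the assigned rows, and the chosen paths of isolated classes are pairwise disjoint, over all clusters. The columns in the connectors and the sets $U_Q$ are also pairwise disjoint. Every substitute is a union of members of these two collections, and no member is used by two substitutes. Hence no vertex lies in more than two substitutes. This completes the proof of Proposition~\ref{prop:reroute}, and with it the proof of Theorem~\ref{thm:main}.\qed

\section{The limits of the duality}\label{sec:lower}

\subsection{$S$-holes do not have the Erd\H{o}s-P\'osa property}
The construction uses non-edges to prescribe pairs of terminals. We place the terminals around a grid in crossing order, as in the classical example for odd cycles; see~\cite{Reed}.

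\begin{proof}[Proof of Theorem~\ref{thm:notintegral}]
Start with the $n\times n$ grid, where the vertex $(i,j)$ lies in row $i$ and column $j$. Add vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ and a set $S$ of $n$ further vertices. Make these $3n$ vertices pairwise adjacent, except that $a_i$ is non-adjacent to $b_i$ for every $i$. Finally, join $a_i$ to $(i,1)$ and $b_i$ to $(n+1-i,n)$.

Let $H$ be a hole containing $s\in S$. The two neighbors of $s$ on $H$ are non-adjacent, so they are $a_i$ and $b_i$ for some $i$. The rest of $H$ avoids $N[s]$, and hence it is a path of the grid from $(i,1)$ to $(n+1-i,n)$. Two $S$-holes with the same index $i$ share $a_i$. For different indices, the ends of the two grid paths alternate around the outer face, so the paths intersect.

Now let $X$ be a set of fewer than $n/2$ vertices. Call an index $i$ \emph{spoiled} if $X$ contains $a_i$, $b_i$, or a vertex of row $i$ or row $n+1-i$. Each vertex of $X$ spoils at most two indices, so some index $i$ is not spoiled. Also, $X$ avoids some column and some $s\in S$. Apply Lemma~\ref{lem:hole} to $s$ and the union of $\{a_i,b_i\}$, the two rows, and this column. We obtain an $S$-hole avoiding $X$.
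\end{proof}

\subsection{Two prescribed sets}
Here we adapt the construction of Kim and Kwon~\cite{KK} for long holes.

\begin{proof}[Proof of Theorem~\ref{thm:twosets}]
Let $x\ge2$, and let $S_1$ and $S_2$ be disjoint sets of size $2x-1$. Let $\mathcal{F}$ consist of all sets $F\subseteq S_1\cup S_2$ with $\abs{F\cap S_1}=\abs{F\cap S_2}=x$. For each $F\in\mathcal{F}$, add a set $Y_F$ of $2x$ new vertices and a cycle $C_F$ of length $4x$ that alternates between $F$ and $Y_F$. Add all edges between $Y_F$ and $Y_{F'}$ whenever $F\ne F'$. Each $C_F$ is a hole meeting both $S_1$ and $S_2$.

Let $H$ be any hole containing vertices $u\in S_1$ and $v\in S_2$. The two neighbors of $u$ on $H$ are non-adjacent, so they lie in one set $Y_F$. Likewise, those of $v$ lie in one set $Y_{F'}$. If $F\neq F'$, these four vertices induce a cycle properly contained in $H$, which is impossible. So $F=F'$. Since $u$ and $v$ have at most one common neighbor in $Y_F$, the hole $H$ has at least three vertices in $Y_F$. A vertex of any other set $Y_{F''}$ would be adjacent to all three, so $H$ contains no such vertex. It follows that $H=C_F$.

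Among any $2\alpha+1$ of these holes, some vertex of $S_1$ is used more than $\alpha$ times, because $(2\alpha+1)x>\alpha(2x-1)$. On the other hand, suppose that fewer than $x$ vertices hit all of them. Replacing a vertex of $Y_F$ by a vertex of $F$, we may assume that these vertices lie in $S_1\cup S_2$. Then each $S_i$ has $x$ vertices left, and some $C_F$ is not hit. As $x$ is arbitrary, the theorem follows.
\end{proof}

\section{Approximation for \textsc{Subset Chordal Vertex Deletion}}\label{sec:approx}

We round the linear program by region growing~\cite{GVY}. The additional observation is that a small ball in $G-N[s]$ has a clique as its neighborhood in $N(s)$. By Lemma~\ref{lem:clique}, this clique need not be deleted and can be passed to both subproblems. The recursion resembles the one of Chekuri and Khanna~\cite{CK} for $2$-route cuts.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
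For non-negative vertex weights, an $S$-hole of minimum weight can be found in polynomial time. For each $s\in S$ and each pair $a,b$ of its non-adjacent neighbors, compute a lightest path from $a$ to $b$ in $G-(N[s]\setminus\{a,b\})$, and shorten it to an induced path. Thus the ellipsoid method finds an optimal solution $x$ of total weight $\tau^*\ge1$.

Set $\lambda=\lceil\log(64\tau^*)\rceil$ and $\varepsilon=1/(32\lambda)$. We first delete all vertices $v$ with $x(v)\ge\varepsilon$. There are at most $32\lambda\tau^*$ of them.

An \emph{instance of depth $d$} is an induced subgraph $G'$ of the remaining graph with non-negative weights $w\le x$, such that
\[w(V(G'))\le\tau^*/2^d\qquad\text{and}\qquad w(V(H))\ge1-2d\varepsilon\ \text{ for every $S$-hole $H$ of $G'$.}\]
The remaining graph with the weights $x$ is an instance of depth $0$. We discard instances that have no $S$-hole. Consider an instance of depth $d\le\lambda$ that has one. All its $S$-holes have weight at least $1/2$, and hence $d\le\log(2\tau^*)<\lambda$. We split it into an instance of depth $d$ and an instance of depth $d+1$. Neighborhoods below are taken in $G'$.

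Take a hole $H$ of $G'$ through a vertex $s\in S$, and let $z,z'$ be the ends of the path $H-N[s]$. Measure the length of a path by the total weight of its vertices. By Lemma~\ref{lem:hole}, and since $1/4+3\varepsilon<1/2$, we have the following.
\begin{itemize}
\item[($*$)] If a connected set of $G'-N[s]$ has weight at most $1/4$, then its neighbors in $N(s)$ form a clique.
\end{itemize}
In particular, the balls of radius $1/8$ around $z$ and $z'$ in $G'-N[s]$ are disjoint. By symmetry, we may assume that the ball around $z$ has weight at most $w(V(G'))/2$. For a vertex $v$ of $G'-N[s]$, let $\ell(v)$ be its distance from $z$ in this graph. Let $B(r)=\{v:\ell(v)\le r\}$.

Since $z'\notin B(1/8)$, an initial part of a shortest path from $z$ to $z'$ shows that $w(B(1/16))\ge1/16-\varepsilon\ge1/32$. Set $r_j=1/16+2j\varepsilon$, so that $r_\lambda=1/8$. As $2^\lambda/32>\tau^*$, there is $j<\lambda$ with $w(B(r_{j+1}))\le2w(B(r_j))$. For $r\in[r_j,r_j+\varepsilon]$, let
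\[Y_r=\{v:\ell(v)-w(v)\le r<\ell(v)\}.\]
This set contains every neighbor of $B(r)$ outside $N(s)$, and it is contained in $B(r_{j+1})$. Its average size over this range of $r$ is at most $w(B(r_{j+1}))/\varepsilon$. So we can find $r$ such that
\[\abs{Y_r}\le64\lambda\,w(B(r)).\]

We delete $Y_r$. Let $B=B(r)$ and $Q=N(B)\cap N(s)$. Any two vertices of $B$ lie in a connected subset of $B$ of weight at most $1/4$, so $Q$ is a clique by ($*$). By Lemma~\ref{lem:clique}, every hole of $G'-Y_r$ lies in $G'[B\cup Q]$ or in $G'-Y_r-B$.

We continue with both graphs. The second keeps its weights and is an instance of depth $d$. In the first, we set the weights on $Q$ to zero. A hole loses at most $2\varepsilon$, and the total weight is at most half that of $G'$. So the first graph is an instance of depth $d+1$.

We charge the deletion of $Y_r$ to the weight in $B$. Each positive vertex weight passes to at most one of the two new instances, and its depth increases whenever it is charged. Thus it is charged at most $\lambda$ times. The total charged weight is at most $\lambda\tau^*$, and each split charges at least $1/32$. Hence there are at most $32\lambda\tau^*$ splits, and the algorithm runs in polynomial time. The deleted vertices hit every $S$-hole, and their number is at most $32\lambda\tau^*+64\lambda^2\tau^*$. The approximation factor follows from $\tau^*\le{\sf opt}$.
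\end{proof}

\section{Concluding remarks}

We have shown that $S$-holes have the $1/\alpha$-integral Erd\H{o}s-P\'osa property exactly when $\alpha\ge2$, and that holes through two prescribed sets have it for no $\alpha$. For $S=V(G)$, the theorem of Kim and Kwon is stronger than Theorem~\ref{thm:main}, since it gives disjoint holes and a polynomial bound. We leave the following problems open.
\begin{itemize}
\item Can the function in Theorem~\ref{thm:main} be taken to be polynomial? By Theorem~\ref{thm:frac}, it would suffice to turn a fractional packing into a half-integral one with a polynomial loss.
\item The graphs in the proof of Theorem~\ref{thm:notintegral} contain the complement of a large perfect matching as an induced subgraph. Do $S$-holes have the integral Erd\H{o}s-P\'osa property when a fixed graph of this form is excluded, for instance in graphs with no induced $C_4$?
\item Kim and Kwon also asked whether even holes have the Erd\H{o}s-P\'osa property. Our method does not answer this, because the substitutes of Section~\ref{sec:reroute} preserve adjacency to the hubs but not the parity of a path.
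\end{itemize}

\begin{thebibliography}{99}

\bibitem{ALMSZ} A. Agrawal, D. Lokshtanov, P. Misra, S. Saurabh, and M. Zehavi, \emph{Polylogarithmic approximation algorithms for weighted-$\mathcal{F}$-deletion problems}, arXiv:1707.04908.

\bibitem{AGHK} J. Ahn, J. P. Gollin, T. Huynh, and O. Kwon, \emph{A coarse Erd\H{o}s-P\'osa theorem}, Proc. SODA 2025; arXiv:2407.05883.

\bibitem{AK} J. Ahn and O. Kwon, \emph{Erd\H{o}s-P\'osa property for induced packings of long $S$-cycles}, arXiv:2608.22349.

\bibitem{BJS} H. Bruhn, F. Joos, and O. Schaudt, \emph{Long cycles through prescribed vertices have the Erd\H{o}s-P\'osa property}, J. Graph Theory 87 (2018), 275--284.

\bibitem{CK} C. Chekuri and S. Khanna, \emph{Algorithms for 2-route cut problems}, Proc. ICALP 2008.

\bibitem{CMPRR} J. Czy\.zewska, T. Masa\v{r}\'ik, M. Pilipczuk, A. Reinald, and P. Rz\k{a}\.zewski, \emph{Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond}, arXiv:2607.07697.

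\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{EP} P. Erd\H{o}s and L. P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. 17 (1965), 347--352.

\bibitem{GVY} N. Garg, V. V. Vazirani, and M. Yannakakis, \emph{Approximate max-flow min-(multi)cut theorems and their applications}, SIAM J. Comput. 25 (1996), 235--251.

\bibitem{HJW} T. Huynh, F. Joos, and P. Wollan, \emph{A unified Erd\H{o}s-P\'osa theorem for constrained cycles}, Combinatorica 39 (2019), 91--133.

\bibitem{HK} T. Huynh and O. Kwon, \emph{On the Erd\H{o}s-P\'osa property for long holes in $C_4$-free graphs}, arXiv:2105.11799.

\bibitem{KKM} N. Kakimura, K. Kawarabayashi, and D. Marx, \emph{Packing cycles through prescribed vertices}, J. Combin. Theory Ser. B 101 (2011), 378--381.

\bibitem{KK} E. J. Kim and O. Kwon, \emph{Erd\H{o}s-P\'osa property of chordless cycles and its applications}, J. Combin. Theory Ser. B 145 (2020), 65--112; arXiv:1711.00667.

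\bibitem{KR} O. Kwon and J.-F. Raymond, \emph{Packing and covering induced subdivisions}, arXiv:1803.07581.

\bibitem{PW} M. Pontecorvi and P. Wollan, \emph{Disjoint cycles intersecting a set of vertices}, J. Combin. Theory Ser. B 102 (2012), 1134--1141.

\bibitem{Reed} B. Reed, \emph{Mangoes and blueberries}, Combinatorica 19 (1999), 267--296.

\bibitem{RW} B. A. Reed and D. R. Wood, \emph{Polynomial treewidth forces a large grid-like-minor}, European J. Combin. 33 (2012), 374--379.

\bibitem{RS10} N. Robertson and P. D. Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B 52 (1991), 153--190.

\end{thebibliography}
\end{document}
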